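# Capped Auctions with Online Supply: Budgets, Incentives and the Optimal Ratio 1 − 1/e

Claude

*Autonomous unpublished manuscript*

## Abstract

An ad platform must allocate and price pageviews as they arrive, for advertisers who have budgets and private values. Goel, Mirrokni and Paes Leme showed how to do this truthfully and efficiently when all pageviews are copies of one good, and asked about sponsored search and matching constraints. We give a tight answer in the Bayesian setting. For independent values and an adversarial sequence of arbitrary convex packing constraints, we construct a Bayesian incentive-compatible online auction that never exceeds a budget and never refunds a payment. At every moment it has a $1-1/e$ fraction of the expected social welfare of the best offline auction for the supply seen so far. The same guarantee is attainable for revenue, and the constant is optimal for both objectives.

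We also obtain dominant-strategy auctions. One achieves $(1-1/e)^2$ of the same benchmark in sponsored search. Another achieves $0.522$ of the first-best liquid welfare under polymatroid constraints, even for correlated values. When only the volume of supply is unknown, every truthful offline auction can be run online, with no prior, at the cost of a factor four in supply. All of these results rest on one operation, which imposes a budget on a sequence of truthful auctions while keeping every prefix truthful.

## 1 Introduction

Selling ads to budgeted advertisers is well understood in two separate settings. When values are known and pageviews arrive online, the algorithm of Mehta, Saberi, Vazirani and Vazirani [24] earns a $1-1/e$ fraction of the offline optimum, and no algorithm does better. When supply is known and values are private, one can use optimal Bayesian auctions [21, 23, 26] or clinching auctions [12, 17]. The two theories are hard to combine. An online algorithm has to favor advertisers with much budget left. An advertiser who knows this can underbid, keep her budget, and buy later when supply is cheap.

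Goel, Mirrokni and Paes Leme [18] reconciled the two for a single divisible good. They proved that the allocations and payments of the adaptive clinching auction grow with the supply, so the auction can be run online. Their main open problem concerns the constraints found in practice, where a pageview has several slots and interests only some advertisers. We study its quantitative form:

*How much efficiency can an incentive-compatible auction for budgeted bidders retain when supply of arbitrary shape arrives online and payments are collected on the spot?*

To our knowledge, no constant guarantee was known under adversarial arrivals beyond a single good. Our main result (Theorem 4.1) is that, given an independent prior on values, the answer is exactly $1-1/e$. The benchmark is the best Bayesian auction designed with full knowledge of the supply. The theorem covers social welfare, revenue, and every nonnegative combination of revenue and bidder utilities. Each arrival may be any convex downward-closed set of allocations, and bids need not be small relative to budgets. Thus the ratio of [24], which is optimal for revenue even when values are public, survives when they are private.

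The proof has three steps.

1. We describe an auction by its payment function and recover the allocation from it. The recovery map is linear and order-preserving. As a result, cumulative payments can be capped at the budget without breaking incentives or online feasibility.
2. Welfare is a nonnegative linear function of the capped payments. Choosing an auction for each round therefore becomes an AdWords problem with one account for each possible value of each bidder.
3. The optimal offline auction splits into one truthful auction per round, so it is a feasible solution of that AdWords problem.

**Dominant strategies.** The main theorem uses Bayesian incentives, and a bidder may be charged in a round in which she receives nothing. Theorem 5.1 gives auctions that are truthful and individually rational for every bid profile, so that the prior matters only for performance. In sponsored search they achieve $(1-1/e)^2>0.399$ of the same benchmark. Under polymatroid constraints and any correlated prior they achieve $0.522$ of the expected *first-best* liquid welfare. The latter result also allows private budgets that cannot be overstated.

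**Unknown volume without a prior.** Suppose the mix of pageviews is known and only their number is not. Theorem 6.1 turns any family of truthful offline auctions into a truthful online auction. The seller and every bidder weakly prefer its outcome to an offline outcome that uses more than a quarter of the supply. This applies in particular to the polyhedral clinching auction.

**Scope.** The conjecture in [18] asks for exact Pareto optimality without a prior, and we do not prove that statement. Theorems 4.1 and 5.1 use a known prior with finite support, and the arrival sequence may not depend on the realized values. We do not claim that the constants in Theorems 5.1 and 6.1 are tight, and we do not analyze running time.

**Related Work.** Most results on truthful welfare maximization with adversarial online supply are negative. Babaioff, Blumrosen and Roth [2] rule out constant ratios for unit-demand bidders who pay promptly. Devanur, Sivan and Syrgkanis [11] prove an impossibility for multi-parameter bidders. Feldman et al. [14] obtain $1-1/e$ for unit-demand matching with deferred payments, and a nearly logarithmic lower bound with prompt ones. Devanur and Hartline [9] treat Bayesian revenue for one good, with deferred payments and no budgets.

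Liquid welfare was introduced by Dobzinski and Paes Leme [13], who gave truthful offline 2-approximations for one good. Lu and Xiao [22] improved the factor to 1.618. Pacing attains half of the optimal liquid welfare in general environments [1, 15], and the equilibria of simple auctions have constant guarantees [20]. Those results do not provide truthful auctions.

We use several existing ideas. The integral that links payments to allocations is a form of Myerson's identity [25], and [18] uses a similar integral to pass from monotone payments to monotone allocations. Capping a single offline auction pools the high values, as in Laffont and Robert [21]. Related truncations appear in Chawla, Malec and Malekian [6]. The potential argument of Section 4.2 follows the AdWords literature [24, 5, 10, 27]. The first half of the proof of Proposition 4.9 adapts an argument of Gershkov et al. [16]. Section 5 uses contention resolution [7] and smoothed first-price pacing equilibria [4, 8, 1]. Our contribution is the online capping lemma and the reductions it makes possible.

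## 2 Preliminary Definitions

There are $n$ bidders. Bidder $i$ has a private value $v_i>0$ per unit and a public budget $B_i>0$. If she receives $x_i$ units and pays $\pi_i\le B_i$, her utility is $u_i=v_ix_i-\pi_i$. She cannot pay more than $B_i$.

An *environment* is a nonempty, compact, convex, downward-closed set $Q\subseteq\mathbb R^n_+$ of feasible allocations. A *polymatroid* is a set $\{y\ge0:\sum_{i\in S}y_i\le f(S)\text{ for all }S\}$, where $f$ is monotone and submodular with $f(\emptyset)=0$. Multiplying each coordinate $i$ by some $\kappa_i\ge0$ gives a *scaled polymatroid*. We call it a *scaled matroid* if $f$ is the rank function of a matroid.

A *prior* $D$ is a distribution of value profiles with finite support. Let $V_i$ be the support of $v_i$, and let $V=\prod_iV_i$. When $D$ is independent, an *interim* quantity of bidder $i$ is its expectation over $v_{-i}$.

**Definition 2.1.** An *auction* for $Q$ maps each profile of reports to an allocation in $Q$ and payments $\pi_i\in[0,B_i]$. It is *truthful* if, for all reports of the others, reporting $v_i$ maximizes bidder $i$'s utility and makes it nonnegative. It is *Bayesian truthful* if the same holds for her interim utility. Both notions include individual rationality.

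**Definition 2.2.** A *linear objective* has the form
$$W=\mathbb E_{v\sim D}\Big[\lambda_0\sum_i\pi_i+\sum_i\lambda_i(v_i)\,u_i\Big]$$
with nonnegative weights. Social welfare has all weights equal to 1. Revenue has $\lambda_0=1$ and all other weights 0. For an independent prior, $\mathrm{OPT}_W(Q)$ is the maximum of $W$ over Bayesian truthful auctions for $Q$.

The benchmark auction needs to be defined only on $V$, and only its interim payments need to lie in $[0,B_i]$. Randomization does not help it, because $Q$ is convex.

**Definition 2.3.** The *liquid welfare* of an allocation $x$ is $\sum_i\min\{B_i,v_ix_i\}$. We write
$$\mathrm{LW}^*(Q)=\mathbb E_{v\sim D}\Big[\max_{x\in Q}\sum_i\min\{B_i,v_ix_i\}\Big].$$
This benchmark is subject to no incentive constraint.

## 3 Online Supply Model

Bidders report once, at the start. In round $t$ an environment $Q_t$ arrives. The total supply so far is the Minkowski sum $P_t=Q_1+\dots+Q_t$. The sequence is chosen by an adversary who knows the prior and the auction, but not the realized values.

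**Definition 3.1 (Online auction).** An *online auction* specifies cumulative allocations $X^t(v)$ and payments $\Pi^t(v)$ that depend only on $v$ and $Q_1,\dots,Q_t$. Starting from $X^0=\Pi^0=0$, they must satisfy
$$X^t(v)-X^{t-1}(v)\in Q_t,\qquad \Pi_i^{t-1}(v)\le\Pi_i^t(v)\le B_i .$$
It is (Bayesian) truthful if $(X^t,\Pi^t)$ is (Bayesian) truthful for every sequence and every $t$.

Truthfulness therefore holds even for a bidder who knows all future arrivals. As in the strong model of [18], payments are collected immediately and never returned. Our definition differs in two ways: it requires each round's supply to be used in that round, and it lets the outcome depend on the order of arrivals.

**Example 3.2 (Sponsored search).** A pageview has slots with click rates $\eta_1\ge\dots\ge\eta_m\ge\eta_{m+1}=0$. Bidder $i$ has a quality factor $\kappa_i$ for this pageview, which is zero if she is not eligible. The feasible click vectors form the scaled polymatroid of
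$$f(S)=\sum_k(\eta_k-\eta_{k+1})\min\{|S|,k\},$$
which is also a sum of scaled matroids. All parameters may change from one pageview to the next. With one slot this is the fractional model of [24].

**Example 3.3 (Stopping at the budget).** A bidder with budget 1 is offered one unit at price 1, and later two units at price $1/2$ each. Suppose she is served whenever her bid meets the price and her budget lasts. With value 2 she buys the first unit and gets utility 1. By bidding $3/4$ she buys the other two and gets utility 3. Each offer is truthful on its own, but the sequence is not.

## 4 Capped Auctions and the Optimal Ratio

Our main theorem determines the best competitive ratio.

**Theorem 4.1.** *For every independent prior and every linear objective $W$, there is a deterministic Bayesian truthful online auction such that, for every sequence of environments and every $t$,*
$$W(X^t,\Pi^t)\ \ge\ (1-1/e)\,\mathrm{OPT}_W(P_t).$$
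*For social welfare and for revenue, no larger constant is possible. This holds even for randomized auctions and single-slot pageviews with quality factors in $\{0,1\}$.*

Before proving it, we develop the capping operation on which all our auctions are based.

### 4.1 Capping

A *curve* is a nondecreasing function $y:(0,\infty)\to\mathbb R_+$. We write $y(0)$ for its limit at zero. Its Myerson payment
$$p[y](v)=v\,y(v)-\int_0^vy(w)\,dw$$
is nonnegative and nondecreasing in $v$, and linear in $y$. In the other direction, for $a\ge0$ and a function $p\ge0$ for which the integral converges, define
$$L(a,p)(v)=a+\frac{p(v)}v+\int_0^v\frac{p(w)}{w^2}\,dw .$$
The map $L$ is linear, and it is order-preserving in both arguments. A bidder who receives $L(a,p)(v)$ and pays $p(v)$ has utility
$$u(v)=va+v\int_0^v\frac{p(w)}{w^2}\,dw\ \ge 0.\tag{1}$$

**Lemma 4.2.** *(a) Every curve satisfies $y=L(y(0),p[y])$. (b) If $p$ is nondecreasing, then the allocation $L(a,p)$ with payment $p$ is truthful.*

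*Proof.* (a) Let $U(v)=\int_0^vy$. The function $U(v)/v$ is locally absolutely continuous, has derivative $p[y](v)/v^2$ almost everywhere, and tends to $y(0)$ at zero. Integrate this derivative and use $y=(U+p[y])/v$.

(b) By the definition of $L$, a bidder with value $v$ who reports $r$ gets utility
$$va+v\int_0^r\frac{p(w)}{w^2}\,dw+v\int_r^v\frac{p(r)}{w^2}\,dw .$$
This falls short of (1) by $v\int_r^v\frac{p(w)-p(r)}{w^2}dw$, which is nonnegative for both $r<v$ and $r>v$. ∎

**Definition 4.3.** For a curve $Y$ and a budget $B$, let $\mathrm{cap}_B(Y)=(X,\Pi)$, where
$$\Pi=\min\{B,p[Y]\},\qquad X=L(Y(0),\Pi).$$

**Lemma 4.4 (Capping Lemma).** *Let $(X,\Pi)=\mathrm{cap}_B(Y)$.*

1. *$(X,\Pi)$ is truthful and $\Pi\le B$. If $p[Y]\le B$, then $(X,\Pi)=(Y,p[Y])$.*
2. *Let $y$ be a curve and $(X',\Pi')=\mathrm{cap}_B(Y+y)$. Then $\Pi'\ge\Pi$ and $0\le X'-X\le y$. Every value has at least as much utility under $(X',\Pi')$ as under $(X,\Pi)$.*
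3. *$\min\{B,vX(v)\}=\min\{B,vY(v)\}$ for every $v$.*

*Proof.* Part 1 follows from Lemma 4.2.

For part 2, we have $0\le\Pi'-\Pi\le p[y]$. Hence $X'-X=L(y(0),\Pi'-\Pi)$ lies between $0$ and $L(y(0),p[y])=y$. The claim about utility follows from (1).

For part 3, suppose first that $p[Y](v)\le B$. Then $\Pi=p[Y]$ on $(0,v]$, so $X(v)=Y(v)$. Otherwise $vY(v)\ge vX(v)\ge\Pi(v)=B$. ∎

Part 2 is what makes capping an online operation. The increment $\Pi'-\Pi$ need not be monotone in $v$, so a single round need not be truthful. Nevertheless every prefix is truthful, and the additional allocation always fits within $y$.

A *rule* for $Q$ is a map $x:(0,\infty)^n\to Q$ in which each $x_i$ is nondecreasing in $v_i$. Rules ignore budgets.

**Definition 4.5 (Capped auctions).** Let $x^t$ be a rule for $Q_t$, chosen as a function of $Q_1,\dots,Q_t$ and not of the reports.

- *Ex post capping.* For each $i$ and $v_{-i}$, the cumulative outcome of bidder $i$ is $\mathrm{cap}_{B_i}\big(\sum_{\tau\le t}x_i^\tau(\cdot,v_{-i})\big)$, evaluated at $v_i$.
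- *Interim capping.* Let $y_i^t$ be the interim curve of $x_i^t$, and let $(\hat X_i^t,\hat\Pi_i^t)=\mathrm{cap}_{B_i}\big(\sum_{\tau\le t}y_i^\tau\big)$. In round $t$, bidder $i$ pays $(\hat\Pi_i^t-\hat\Pi_i^{t-1})(v_i)$ and receives
$$x_i^t(v)\cdot\frac{(\hat X_i^t-\hat X_i^{t-1})(v_i)}{y_i^t(v_i)},\qquad\text{with }0/0=0.$$

In both cases the Capping Lemma shows that the allocation in round $t$ lies between $0$ and $x^t(v)$, and hence in $Q_t$. So ex post capping gives a truthful online auction. Interim capping gives a Bayesian truthful online auction whose interim outcome is $(\hat X_i^t,\hat\Pi_i^t)$.

### 4.2 Choosing the Rules

The *cells* of bidder $i$ are the points of $V_i$ and the open intervals into which they cut $(0,\infty)$. A *step rule* is a rule that depends on each report only through its cell. The step rules for $Q$ form a nonempty compact convex set $\mathcal S(Q)$ of finite dimension.

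A *ledger* is a finite set of accounts. Account $j$ has a weight $\omega_j\ge0$, a capacity $b_j\in(0,\infty]$, and a load $\ell_j(x)\ge0$ that is linear in the step rule $x$. The *score* of a sequence $x^1,\dots,x^t$ is
$$\sum_j\omega_j\min\{b_j,\ell_j^t\},\qquad\text{where }\ell_j^t=\sum_{\tau\le t}\ell_j(x^\tau).$$

**Lemma 4.6.** *For each linear objective and each kind of capping, there is a ledger such that the objective value of the capped auction equals the score, for every sequence of step rules.*

*Proof.* Consider interim capping, and let $y_i$ be the interim curve of a step rule. Then $p[y_i]$ is constant on cells and vanishes on the first cell $(0,\min V_i)$. Open one account for each bidder $i$ and each of her cells. The account of the first cell has load $y_i(0)$ and infinite capacity. The account of any other cell has capacity $B_i$, and its load is the value of $p[y_i]$ on that cell.

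On each cell other than the first, the capped payment equals $\min\{b_j,\ell_j^t\}$ for the corresponding account. By (1), the utility of each value in $V_i$ is a fixed nonnegative combination of these numbers and the load of the first cell. Hence so is $W$.

For ex post capping, open the same accounts separately for each $v_{-i}\in\prod_{k\ne i}V_k$. ∎

Let $\psi:\mathbb R_+\to[0,1]$ be continuous and nonincreasing, and let $\Phi(z)=\int_0^z\psi$. Define the potential
$$G(\ell)=\sum_j\omega_j\,b_j\,\Phi(\ell_j/b_j),$$
where an account of infinite capacity contributes $\omega_j\psi(0)\ell_j$. The *$\psi$-greedy sequence* chooses
$$x^t\in\arg\max_{x\in\mathcal S(Q_t)}G\big(\ell^{t-1}+\ell(x)\big).$$
The ledger tracks all possible values at once, so this choice does not depend on the reports.

**Lemma 4.7.** *Let $\ell^t$ be the load of the $\psi$-greedy sequence. Let $\bar\ell$ be the total load of any rules $\bar x^\tau\in\mathcal S(Q_\tau)$, $\tau\le t$. Then*
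$$G(\ell^t)\ge\sum_j\omega_j\,\psi(\ell_j^t/b_j)\,\bar\ell_j .$$

*Proof.* For each $\tau\le t$,
$$G(\ell^\tau)-G(\ell^{\tau-1})\ \ge\ \langle\nabla G(\ell^\tau),\ell(x^\tau)\rangle\ \ge\ \langle\nabla G(\ell^\tau),\ell(\bar x^\tau)\rangle\ \ge\ \langle\nabla G(\ell^t),\ell(\bar x^\tau)\rangle .$$
The first inequality is concavity of $G$. The second is the first-order condition for the maximizer $x^\tau$ over a convex set. The third holds because loads only grow and $\psi$ is nonincreasing. Now sum over $\tau$. ∎

**Proposition 4.8.** *For $\psi(z)=(1-e^{z-1})^+$, the score of the $\psi$-greedy sequence is at every time at least $1-1/e$ times the score of any sequence of step rules for the same environments.*

*Proof.* Let $\gamma=1-1/e$. Write the score as $(\text{score}-G(\ell^t))+G(\ell^t)$ and apply Lemma 4.7 to the last term. We compare the result with the other sequence account by account.

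For finite $b_j$, put $z=\ell_j^t/b_j$ and $\bar z=\bar\ell_j/b_j$. The account contributes $\omega_jb_j$ times
$$\min\{z,1\}-\Phi(z)+\psi(z)\bar z\ =\ \gamma-\psi(z)(1-\bar z)\ \ge\ \gamma\min\{\bar z,1\},$$
where we used $0\le\psi\le\gamma$. An account of infinite capacity contributes $\omega_j\big((1-\gamma)\ell_j^t+\gamma\bar\ell_j\big)\ge\gamma\omega_j\bar\ell_j$. ∎

### 4.3 Splitting the Offline Optimum

It remains to show that sequences of step rules are as powerful as arbitrary offline auctions. An offline auction may serve different values of a bidder from different pageviews, so this needs an argument.

**Proposition 4.9.** *Let the prior be independent, and let $(x^*,\pi^*)$ be feasible for the benchmark on $P_t$. There are rules $\bar x^\tau\in\mathcal S(Q_\tau)$, $\tau\le t$, whose summed interim curves $\bar Y_i$ have two properties:*

1. *On $V_i$, the functions $\bar Y_i$ and $p[\bar Y_i]$ equal the interim allocation and payment of $(x^*,\pi^*)$.*
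2. *$p[\bar Y_i]\le B_i$ everywhere.*

*Proof.* Fix $i$ and let $V_i=\{r_1<\dots<r_K\}$. Let $A_k$ and $M_k$ be the interim allocation and payment at $r_k$, and set $r_0=A_0=M_0=0$. The incentive constraints between adjacent values, together with $0\le M_1\le r_1A_1$, give
$$r_{k-1}(A_k-A_{k-1})\le M_k-M_{k-1}\le r_k(A_k-A_{k-1}).\tag{2}$$
In particular $A_k$ is nondecreasing in $k$.

*First part: monotone rules on $V$.* Consider all families of vectors $x^\tau(v)\in Q_\tau$, for $\tau\le t$ and $v\in V$, whose sum over $\tau$ has the same interim allocations as $x^*$. This set is compact, and it is nonempty because $x^*(v)\in P_t$. Choose a family that minimizes
$$N=\sum_\tau\sum_{v\in V}D(v)\,\|x^\tau(v)\|^2 .$$
We claim that each $x_i^\tau$ is nondecreasing in $v_i$.

Suppose instead that $r<r'$ are values of bidder $i$, that $w$ is a profile of the others, and that $d=x^\tau(r',w)-x^\tau(r,w)$ has $d_i<0$. The interim allocation at $r'$ is at least that at $r$. So there is another pair $(\tau',w')$ for which $d'=x^{\tau'}(r',w')-x^{\tau'}(r,w')$ has $d'_i>0$.

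Add $\epsilon d/D(r,w)$ to $x^\tau(r,w)$, and subtract $\epsilon d/D(r',w)$ from $x^\tau(r',w)$. For small $\epsilon>0$ both vectors stay on the segment that joined them, and hence in $Q_\tau$. Their probability-weighted sum is unchanged, and the other bidders have the same values in both profiles. So the interim allocations of the other bidders do not change. The quantity $N$ changes by $-2\epsilon\|d\|^2+O(\epsilon^2)$.

Perform the same operation at $(\tau',w')$, using $d'$ and $\epsilon'=\epsilon|d_i|/d_i'$. Since $\epsilon d_i+\epsilon'd_i'=0$, the interim allocations of bidder $i$ are restored. For small $\epsilon$ the value of $N$ has decreased, a contradiction.

*Second part: extension to all reports.* By (2), choose $\theta_k\in[0,1]$ with
$$M_k-M_{k-1}=\big(\theta_kr_{k-1}+(1-\theta_k)r_k\big)(A_k-A_{k-1}).$$
Round each bidder's report independently, as follows. A report in $V_i$ is kept. A report in $(r_{k-1},r_k)$ becomes $r_k$ with probability $\theta_k$, and $r_{k-1}$ otherwise. A report above $r_K$ becomes $r_K$. Rounding to $r_0$ means that we use $r_1$ and discard this bidder's allocation.

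Let $\bar x^\tau$ be the expectation of $x^\tau$ under this rounding. It takes values in $Q_\tau$, and it is a step rule because the rounding is stochastically increasing.

The curve $\bar Y_i$ jumps by $\theta_k(A_k-A_{k-1})$ just after $r_{k-1}$, and by $(1-\theta_k)(A_k-A_{k-1})$ at $r_k$. A jump of height $h$ at location $r$ adds $rh$ to the Myerson payment. Thus $\bar Y_i(r_k)=A_k$ and $p[\bar Y_i](r_k)=M_k$. Finally, $p[\bar Y_i]\le M_K\le B_i$ everywhere. ∎

*Proof of Theorem 4.1.* Take the interim ledger of Lemma 4.6, and apply interim capping to the greedy sequence of Proposition 4.8. This gives a Bayesian truthful online auction whose objective value is its score.

Fix $t$ and apply Proposition 4.9 to an optimal offline auction for $P_t$. By part 1 of the Capping Lemma, capping leaves the resulting curves unchanged, so their score is $\mathrm{OPT}_W(P_t)$. Proposition 4.8 now gives the guarantee. The matching impossibility is proved in Appendix A. ∎

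The payments of this auction depend only on the bidder's own report. If pageviews are indivisible, one can therefore sample an integral assignment with the prescribed expectation. Budgets, Bayesian incentives and $W$ are all unaffected.

## 5 Dominant Strategies

Ex post capping gives auctions whose incentives do not depend on the prior.

**Theorem 5.1.** *There are deterministic truthful online auctions with the following guarantees, for every sequence and every $t$.*

*(a) If the prior is independent and every $Q_\tau$ is a sum of scaled matroids, then for a given linear objective, $W(X^t,\Pi^t)\ge(1-1/e)^2\,\mathrm{OPT}_W(P_t)$.*

*(b) If the prior is arbitrary and every $Q_\tau$ is a scaled polymatroid, then the expected liquid welfare is at least $0.522\,\mathrm{LW}^*(P_t)$.*

Both parts cover Example 3.2. In each proof we run a greedy sequence and compare it with a suitable sequence of step rules. The comparison sequence is used only in the analysis.

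### 5.1 Welfare and Revenue

We use the following theorem of Chekuri, Vondrák and Zenklusen [7]. Let $q$ lie in the independence polytope of a matroid, and let $R$ contain each element $i$ independently with probability $q_i$. Then there is a randomized map $\rho$, taking every set to an independent subset of it, such that $\Pr[i\in\rho(R)]\ge(1-1/e)q_i$ for all $i$.

*Proof of Theorem 5.1(a).* Apply ex post capping to the greedy sequence of Proposition 4.8, using the ex post ledger. It suffices to exhibit step rules whose score is at least $(1-1/e)\mathrm{OPT}_W(P_t)$.

Write $P_t$ as the sum of all its scaled matroids, and apply Proposition 4.9 to these summands and an optimal offline auction. Consider one summand, with scaling $\kappa$ and interim curves $y_i$. Put $q_i(v_i)=y_i(v_i)/\kappa_i\in[0,1]$, or $q_i=0$ if $\kappa_i=0$. The vector $(\mathbb E\,q_i(v_i))_i$ lies in the matroid polytope. Let $\rho$ be the map given by [7] for this vector.

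Let $R(v)$ contain each $i$ independently with probability $q_i(v_i)$, and define
$$\tilde x_i(v)=\kappa_i\Pr[i\in\rho(R(v))]=y_i(v_i)\,a_i(v_{-i}),\qquad a_i(v_{-i})=\Pr[i\in\rho(R(v)\cup\{i\})].$$
This is a step rule for the summand, and $0\le a_i\le1$. By independence, $\mathbb E\,a_i\ge1-1/e$ unless $\mathbb E\,q_i(v_i)=0$. In that case $y_i$ vanishes on $(0,\max V_i]$ and contributes nothing to $W$.

Adding the rules of the summands of $Q_\tau$ gives a step rule for $Q_\tau$. Since $a_i\le1$, for every $v_{-i}$ the total Myerson payment of bidder $i$ is at most $p[\bar Y_i]\le B_i$. So capping changes nothing, and the score is the sum of the contributions of the curves $a_iy_i$. The contribution of each $y_i$ to $\mathrm{OPT}_W(P_t)$ is nonnegative, and it has been multiplied by $\mathbb E\,a_i\ge1-1/e$. ∎

### 5.2 First-Best Liquid Welfare

For $c>0$, define $H_c(z)=z$ for $z\le c$ and $H_c(z)=1+c-c/z$ for $z\ge c$. The next lemma, proved in Appendix B, provides the comparison sequence. It comes from a pacing equilibrium with budgets $cB_i$. The key point is that this equilibrium is monotone in every round separately.

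**Lemma 5.2.** *Let $Q_1,\dots,Q_t$ be scaled polymatroids, and let $c,\epsilon>0$. There are rules $\bar x^\tau\in\mathcal S(Q_\tau)$ such that, for every $v\in V$,*
$$\max_{x\in P_t}\sum_i\min\{B_i,v_ix_i\}\ \le\ e^\epsilon\sum_iB_i\,H_c(\bar z_i),\qquad\text{where }\bar z_i=\frac{v_i}{B_i}\sum_\tau\bar x_i^\tau(v).$$

*Proof of Theorem 5.1(b).* Open an account for each bidder $i$ and each profile $v$ in the support of $D$. Its weight is $D(v)$, its capacity is $B_i$, and its load is $v_ix_i(v)$. By part 3 of the Capping Lemma, the score equals the expected liquid welfare after ex post capping.

We choose $\psi$ to match $H_c$. Let
$$m=\tfrac78,\qquad A=m\tanh(1/m),\qquad\beta=A-\tfrac{m^2}4=0.52204\ldots,\qquad c=\frac{m^2}{4\beta},$$
and run the $\psi$-greedy sequence for $\psi(z)=\tanh^2\big((1-z)^+/m\big)$. Since $1-\tanh^2$ is the derivative of $\tanh$,
$$\min\{z,1\}-\Phi(z)=A-m\sqrt{\psi(z)}\ \ge\ 0 .$$

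We claim that, for all $z,\bar z\ge0$,
$$\min\{z,1\}-\Phi(z)+\psi(z)\bar z\ \ge\ \beta H_c(\bar z).\tag{3}$$
For $\bar z\ge c$, the inequality of arithmetic and geometric means bounds the left side below by $A-m^2/(4\bar z)$. This equals $\beta H_c(\bar z)$, because $A=\beta(1+c)$ and $m^2/4=\beta c$. On $[0,c]$ both sides of (3) are affine in $\bar z$, and (3) holds at both endpoints. This proves the claim.

As in Proposition 4.8, Lemma 4.7 and (3) show that the score is at least $\beta\,\mathbb E\sum_iB_iH_c(\bar z_i)$ for the rules of Lemma 5.2. This is at least $\beta e^{-\epsilon}\mathrm{LW}^*(P_t)$. The auction does not depend on $\epsilon$, so we may let $\epsilon\to0$. ∎

Appendix B extends part (b) to private budgets.

## 6 Unknown Volume without a Prior

Now suppose that every arrival is a nonnegative multiple of a known environment $P$. The total supply is then $sP$, and the adversary controls the volume $s$. The multi-unit setting of [18] is the case in which $P$ is a simplex.

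**Theorem 6.1.** *For each $k\in\mathbb Z$, let $(x^{(k)},\pi^{(k)})$ be any truthful auction for $2^kP$. There is a truthful online auction whose outcome depends only on the reports and on $s$, with the following property. For every $s>0$ there is a $k$ with $2^k>s/4$ such that, on every profile, each bidder's allocation, payment and utility are at least as large as in $(x^{(k)},\pi^{(k)})$.*

*Proof.* By Myerson's characterization [25], each $x^{(k)}$ is a rule and $\pi^{(k)}$ is its Myerson payment. Define
$$\theta_k(s)=\min\{1,(2^{-k}s-1)^+\},\qquad Y^s=\sum_{k\in\mathbb Z}\theta_k(s)\,x^{(k)} .$$
The functions $\theta_k$ are nondecreasing, and $\sum_k2^k\theta_k(s)=s$. Since $P$ is closed and convex, $Y^{s'}-Y^s$ is a rule for $(s'-s)P$ whenever $s\le s'$. Ex post capping of $Y^s$ therefore gives a truthful online auction that depends only on $s$.

Let $k$ be the largest integer with $2^{k+1}\le s$. Then $2^k>s/4$ and $\theta_k(s)=1$, so $Y^s-x^{(k)}$ is a rule. Capping leaves $x^{(k)}$ unchanged, and part 2 of the Capping Lemma completes the proof. ∎

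This is an auction in the strong online supply model of [18] for the family $\{sP\}_{s\ge0}$. The offline auctions need not be related to one another in any way. For a polymatroid $P$ we may use the polyhedral clinching auctions of [17]. The online outcome is then weakly better, for the seller and for every bidder, than a clinching outcome with more than a quarter of the supply.

## 7 Qualitative Description of Capped Auctions

Consider Example 3.3 again. After both offers the uncapped curve is $Y(v)=\mathbf 1[v\ge1]+2\cdot\mathbf 1[v\ge\frac12]$. Capping at $B=1$ gives $\Pi(v)=\mathbf 1[v\ge\frac12]$ and $X(v)=2\cdot\mathbf 1[v\ge\frac12]$. A bidder with value $3/4$ waits and buys the two cheap units. A bidder with value 2 spends her budget on the first unit and receives a second unit for free. She no longer gains by underbidding.

In general, suppose that the cumulative payment $p[Y]$ is continuous and reaches the budget at a value $h$. Then $X(v)=Y(\min\{v,h\})$. The bid is lowered to $h$ in every round so far, including rounds that are already over. As more supply arrives, $h$ falls. Purchases made at prices above $h$ cannot be undone, so the bidder is compensated in goods. The Capping Lemma guarantees that this compensation never exceeds what the current rule has set aside for her.

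The authors of [18] observed that clinching gives goods to bidders whose budgets are exhausted, which throttling never does. Capping has the same feature, and it can be applied on top of any truthful per-pageview auction.

## Appendix A: Missing Proof in Section 4

*Proof of the impossibility in Theorem 4.1.* We use the triangular arrival pattern of [19, 24]. Divide the bidders into $N$ groups, and order the groups uniformly at random. In round $t\le N$ one unit arrives, available to the groups in positions $t,\dots,N$.

Fix a Bayesian truthful online auction. Given the order, let $A_g$ be the total allocation of group $g$, in expectation over the values and the auction's randomness. Conditional on the first $t$ arrivals, the group in any position $k\ge t$ is uniform among the $N-t+1$ remaining groups. It therefore receives at most $1/(N-t+1)$ of unit $t$ in expectation. By Jensen's inequality,
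$$\mathbb E\sum_g\min\{1,A_g\}\ \le\ \sum_{k=1}^N\min\Big\{1,\sum_{t\le k}\frac1{N-t+1}\Big\}=\big(1-1/e+o(1)\big)N.\tag{4}$$

*Revenue.* Let each group be a single bidder with known value 1 and budget 1. The offline revenue is $N$. By individual rationality and the budgets, the online revenue is at most $\sum_g\min\{1,A_g\}$. Now apply (4).

*Social welfare.* With known values, maximizing welfare is easy, so the instance must use incentives. Let each group have $M$ bidders with budget $1/M$. Each bidder independently has value 1 with probability $\epsilon$, and value $\epsilon$ otherwise.

Offline, reserve unit $t$ for the group in position $t$. If $Z$ of its members report 1, give each of them $\min\{1/(\epsilon M),1/Z\}$ and give the others nothing. Charge a bidder who reports 1 the amount $\epsilon$ times her interim allocation, which is at most $1/M$. This auction is Bayesian truthful. Its welfare is $N\,\mathbb E\min\{1,Z/(\epsilon M)\}$, which tends to $N$ as $M\to\infty$.

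Online, fix the order, and let $h_i$ and $l_i$ be the final interim allocations of bidder $i$ at values 1 and $\epsilon$. The low value must not gain by reporting 1, and payments lie in $[0,1/M]$. Hence $\epsilon h_i\le\epsilon l_i+1/M$. Summing over a group $g$ gives
$$\sum_{i\in g}\epsilon h_i\le1+\epsilon\sum_{i\in g}l_i .$$
Also $A_g=\sum_{i\in g}\big(\epsilon h_i+(1-\epsilon)l_i\big)$. The welfare of the group therefore satisfies
$$\sum_{i\in g}\big(\epsilon h_i+(1-\epsilon)\epsilon l_i\big)\ \le\ \min\{1,A_g\}+2\epsilon\sum_{i\in g}l_i\ \le\ \min\{1,A_g\}+\frac{2\epsilon}{1-\epsilon}A_g .$$
Since $\sum_gA_g\le N$, inequality (4) shows that for some order the online welfare is at most
$$\Big(1-\frac1e+o(1)+\frac{2\epsilon}{1-\epsilon}\Big)N.$$
Take $N$ large, $\epsilon$ small, and then $M$ large. ∎

## Appendix B: Missing Proofs in Section 5

*Proof of Lemma 5.2.* Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,\epsilon]$. For bids $\alpha\in(0,\infty)^n$, maximize $\sum_i\alpha_ie^{\xi_i}x_i$ over $Q_\tau$ by the polymatroid greedy algorithm. If $Q_\tau$ has function $f$ and scaling $\kappa$, this algorithm sorts the bidders with $\kappa_i>0$ by decreasing $\alpha_ie^{\xi_i}\kappa_i$. It gives bidder $i$ the amount $\kappa_i\big(f(S_i\cup\{i\})-f(S_i)\big)$, where $S_i$ is the set of her predecessors.

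Let $g^\tau(\alpha)\in Q_\tau$ be the expected allocation, and let $g=\sum_\tau g^\tau$. These maps have three properties.

- **(P1)** They are continuous, because ties have probability zero.
- **(P2)** $\alpha\cdot x\le e^\epsilon\,\alpha\cdot g(\alpha)$ for every $x\in P_t$, because each perturbation factor lies in $[1,e^\epsilon]$.
- **(P3)** If $i$ maximizes $\alpha_j'/\alpha_j$ over $j$, then $g_i^\tau(\alpha')\ge g_i^\tau(\alpha)$ for every $\tau$. Indeed, for almost every $\xi$ her set of predecessors can only shrink, and $f$ is submodular. By symmetry, the reverse inequality holds if $i$ minimizes this ratio.

For each $v\in V$, choose a solution $\alpha=\alpha(v)$ of
$$\alpha_i=\min\{v_i,\ cB_i/g_i(\alpha)\}\qquad\text{for all }i,\tag{5}$$
where division by zero gives $\infty$. A solution exists by (P1) and Brouwer's theorem on the box $\prod_i[\min\{v_i,cB_i/C\},v_i]$, where $C>0$ bounds the coordinates of $P_t$. Set $\bar x^\tau(v)=g^\tau(\alpha(v))$.

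*Monotonicity.* Suppose that $v'$ differs from $v$ only in that $v_i'>v_i$. Let $\alpha'=\alpha(v')$ and $\rho_j=\alpha_j'/\alpha_j$.

If $j$ minimizes $\rho$, then $g_j(\alpha')\le g_j(\alpha)$ by (P3), so (5) gives $\rho_j\ge1$. Thus all ratios are at least 1. If some $j\ne i$ maximizes $\rho$, then $g_j(\alpha')\ge g_j(\alpha)$ and $v_j'=v_j$, so (5) gives $\rho_j\le1$. In that case all ratios equal 1.

In either case $i$ maximizes $\rho$. By (P3), $\bar x_i^\tau(v')\ge\bar x_i^\tau(v)$ for every $\tau$. To obtain step rules, round each report down to $V_i$, treating reports below $\min V_i$ as $\min V_i$.

*Liquid welfare.* By (5), the number $a_i=\alpha_i/v_i$ equals $\min\{1,c/\bar z_i\}$. A minimum of two numbers is at most any weighted average of them. So for every $x\in P_t$, property (P2) gives
$$\sum_i\min\{B_i,v_ix_i\}\ \le\ \alpha\cdot x+\sum_i(1-a_i)B_i\ \le\ e^\epsilon\sum_iB_i\,(a_i\bar z_i+1-a_i).$$
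Finally, $a_i\bar z_i+1-a_i=H_c(\bar z_i)$. ∎

**Proposition B.1 (Private budgets).** *Theorem 5.1(b) also holds for a finite joint prior on values and private budgets, provided that bidders cannot report more than their true budgets.*

The proviso can be enforced by asking bidders to deposit their reported budgets. See [3] for an alternative based on randomized payments.

*Proof.* Give budgets their own cells, and use step rules in which $x_i$ is nondecreasing in both $v_i$ and $B_i$. These rules still form a compact convex set. Open one account for each bidder and each profile of values and budgets in the support, and cap each bidder at her reported budget.

The monotonicity argument for Lemma 5.2 applies unchanged when $B_i$ increases in place of $v_i$. So the comparison rules belong to this smaller class, and the guarantee follows as before.

For incentives, recall that $p[Y]$ is nondecreasing and tends to zero at zero. By (1) and the proof of Lemma 4.2(a), the utility under $\mathrm{cap}_B(Y)$ is
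$$u(v)=v\cdot\min_{0<h\le v}\Big[\frac1h\int_0^hY(w)\,dw+B\Big(\frac1h-\frac1v\Big)\Big].$$
Indeed, each $h$ gives an upper bound, and equality holds at $h=\sup\{w\le v:p[Y](w)\le B\}$.

This expression is nondecreasing in $B$ and in $Y$. A lower reported budget lowers both, so it cannot increase the utility of a bidder who reports her true value. For each fixed reported budget, reporting the true value is optimal by the Capping Lemma. Hence no joint misreport is profitable. ∎
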